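\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Computational Limits of General Function Approximation in Zero-Sum Markov Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A player can earn the value of a zero-sum Markov game after polynomially many episodes when its function class is Bellman complete and has low eluder dimension. The known algorithms optimize over all $H$ time steps at once, and it has been open, even for a single agent, whether this cost can be avoided. We show that it cannot. For general function classes, a learner whose oracles each see $w$ consecutive steps needs $2^{\Omega(\min\{\sqrt H,H/w\})}$ episodes or oracle bits, however powerful the oracles are. This bound is unconditional, and it excludes every reduction to step-by-step regression. In the decoupled setting, sublinear regret is NP-hard even for linear classes, two actions and known deterministic transitions, where the single-agent problem is solvable in polynomial time. In the coordinated setting, the opponent adds no such difficulty: regression and $\tilde O(dH)$ calls to a single-agent learner find an approximate Nash equilibrium, where $d$ is the Minimax Eluder dimension. This number of calls is optimal up to logarithmic factors.
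\end{abstract}

\section{Introduction}

Players of a Markov game with a large state space must generalize across states. They usually do so by fitting action-value functions from a class $\F=\F_1\times\cdots\times\F_H$. Huang, Lee, Wang and Yang \cite{HLWY22} and Jin, Liu and Yu \cite{JLY22} proved that few samples are enough. Suppose that $\F$ is closed under the minimax Bellman operator and has low eluder dimension. Then a player facing an arbitrary opponent has $\sqrt K$ regret over $K$ episodes (the \emph{decoupled} setting). Under further assumptions on best responses, an agent controlling both players finds an approximate Nash equilibrium (the \emph{coordinated} setting).

These algorithms rely on \emph{global optimism}. They search all of $\F$ for the most favorable sequence of functions that agrees with the data. Practical methods instead fit one step at a time by regression. The guarantees known for such methods on general classes need much stronger closure assumptions. Removing this gap is posed as an open problem in \cite{JLY22}, where it is noted to be open for a single agent as well. We therefore ask:
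\begin{center}
\textit{Does the structure that makes a Markov game learnable from few samples also make it learnable with little computation?}
\end{center}
We answer in the negative, and we identify an extra ingredient that restores efficiency in self-play. There are three contributions.
\begin{itemize}
\item \textbf{Optimism must be global} (Theorem~\ref{thm:local-inf}). No learner is efficient if it accesses $\F$ through oracles that each see $o(H/\log H)$ consecutive steps. The oracles and the learner may have unlimited computing power. The hard instances have a single player, so the result applies to both settings.
\item \textbf{An opponent makes linear classes hard} (Theorem~\ref{thm:np-inf}). In the decoupled setting with a complete linear class, every polynomial-time learner has linear regret unless $\mathsf{NP}=\mathsf{RP}$. Under the randomized Exponential Time Hypothesis (ETH), exponential time is needed.
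\item \textbf{Self-play reduces to single-agent learning} (Theorems~\ref{thm:red-inf} and~\ref{thm:calls-inf}). In the coordinated setting, fitted value iteration with no optimism finds an equilibrium after $\tilde O(dH)$ best-response calls. With $\tilde o(dH)$ calls, exponentially many episodes can be necessary.
\end{itemize}

\subsection{Related works}

Global optimism under Bellman completeness was developed for Markov decision processes (MDPs) in \cite{ZLKB20,JLM21} and carried over to games in \cite{HLWY22,JLY22}. The step-by-step algorithms of \cite{WSY20,XCWY20} assume that the class contains the backup of \emph{every} function, including exploration bonuses.

The closest oracle lower bound is due to Golowich, Moitra and Rohatgi \cite{GMR24}. Under a cryptographic assumption, they show that a regression oracle does not suffice for block MDPs. An oracle that couples two steps does suffice there \cite{RF25}, and the value classes of block MDPs need not have low eluder dimension. Our bound needs no assumption, holds at low eluder dimension, and covers all oracles on long windows. Dann et al.\ \cite{DJK18} showed that one particular globally optimistic algorithm is NP-hard to implement.

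For linear classes, MDPs are hard under realizability alone, both statistically \cite{WAS21} and computationally \cite{KLLM22}. Under completeness they can be learned in polynomial time when the number of actions is constant \cite{GM24} or the transitions are deterministic \cite{WVR13,WSKS24,MRO26}; see also \cite{LBC26}. The hardness results of \cite{BJY20,LWJ22} for games concern competing with the best policy in hindsight. We use the weaker benchmark of the value of the game, which can be met efficiently in tabular games and in games with linear transitions \cite{XCWY20}.

Best-response methods such as double oracle can need exponentially many iterations in Markov games \cite{ZS24}. Exploiters were combined with global optimism in \cite{JLY22} and with deep Q-learning in \cite{DSLJ22}. Our algorithm combines them with minimax fitted Q-iteration \cite{FWXY20}.

\subsection{Technical challenges}

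The usual hard instance hides one good path among exponentially many. Its candidate value functions differ only on single paths, so its eluder dimension is exponential. To avoid this, we perturb the final reward by a random function of the whole path, so that any two candidates differ slightly at many states. A second difficulty is that completeness forces $\F_h$ to contain backups from all later steps, and these could reveal the good path. We add an exit action that turns every wrong candidate into a constant soon after it fails. The learner is then left with a set intersection problem. The idea of making rewards decay geometrically along wrong paths comes from \cite{WAS21}. The use of communication complexity to bound all oracles at once follows \cite{NS06}.

For linear classes, the difficulty comes from an opponent who erases information. She cancels the feature vector produced by the learner, so that the reward reveals nothing. She fails only if the learner produces a vector outside her reach, and finding one is NP-hard. This resembles the containment problem for zonotopes \cite{KA21}.

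For the reduction, we bound the duality gap by Bellman errors along unilateral deviations, as in offline learning \cite{CD22}. The two best responses visit exactly these errors, so they can replace optimism. The regression analysis follows \cite{JLM21}, and the rule for refitting rarely follows \cite{XWY23}.

\section{Preliminaries}

A game has $H$ steps and a fixed initial state $x_1$. At step $h$ in state $x$, the maximizer P1 picks $a$ and the minimizer P2 picks $b$, from finite sets. The reward is $r_h(x,a,b)\in[-1,1]$ and the next state is drawn from $\PP_h(\cdot\mid x,a,b)$. Both actions are observed. The total reward of every episode lies in $[0,1]$. An MDP is a game in which P2 has one action.

Let $V^{\pi,\nu}$ be the expected total reward under policies $\pi,\nu$, and let $V^*$ be the value of the game. The two settings use the performance measures
\[
\Reg(K)=\sum_{k=1}^K\big(V^*-V^{\pi^k,\nu^k}\big),\qquad
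\gap(\pi,\nu)=\max_{\pi'}V^{\pi',\nu}-\min_{\nu'}V^{\pi,\nu'} .
\]

Each $\F_h$ consists of functions of $(x,a,b)$ with values in $[0,1]$, and $\F_{H+1}=\{0\}$. For a function $f$, let $V_f(x)=\val\, f(x,\cdot,\cdot)$ be the value of the matrix game at $x$. Let $\pi_f(x)$ and $\nu_f(x)$ be optimal strategies in that matrix game. The minimax Bellman operator is
\[
\T_hf(x,a,b)=r_h(x,a,b)+\E_{x'\sim\PP_h(\cdot\mid x,a,b)}V_f(x').
\]

\begin{assumption}[Completeness]\label{asp:comp}
$\T_hf\in\F_h$ for all $h\in[H]$ and $f\in\F_{h+1}$.
\end{assumption}
By backward induction, $\F$ then contains the equilibrium $Q$-function.

\begin{definition}[Eluder dimensions \cite{RVR13,HLWY22}]
For a function class $\mathcal G$, let $\dim(\mathcal G,\epsilon)$ be the largest $m$ for which there are points $z_1,\dots,z_m$, functions $g_1,\dots,g_m\in\mathcal G$ and $\epsilon'\ge\epsilon$ with
\begin{equation}\label{eq:eluder}
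\sum_{j<k}g_k(z_j)^2\le\epsilon'^2<g_k(z_k)^2\qquad\text{for all }k\in[m].
\end{equation}
The eluder dimension of $\F$ is $\max_h\dim(\F_h-\F_h,\epsilon)$. Its Minimax Eluder dimension is $d_{\rm ME}(\epsilon)=\max_h\dim(\F_h-\T_h\F_{h+1},\epsilon)$.
\end{definition}
Under Assumption~\ref{asp:comp}, the second quantity is at most the first. The algorithm ONEMG of \cite{HLWY22} then has regret $\sqrt K$ times a polynomial in $H$, $d_{\rm ME}$ and the logarithm of the covering number. Every hard instance below is therefore statistically easy in the decoupled setting.

\paragraph{Notations}
We write $[n]=\{1,\dots,n\}$, and $z_{\le j}$ for the first $j$ bits of a string $z$. Tildes on asymptotic symbols hide logarithmic factors.

\section{General function classes}

\subsection{Local oracles}

Optimizing over an arbitrary class is intractable, so efficiency is measured relative to oracles. We allow every oracle that is local in time.

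\begin{definition}[Local access]\label{def:local}
A learner has \emph{$w$-local access} if, instead of being given $\F$, it can query an oracle for each window of $w$ consecutive steps. The oracle knows $\F_h$ and $\PP_h$ for all $h$ in its window, and nothing else about the instance. It computes its answer, a nonempty bit string, in an arbitrary way. The learner pays for the total length of the answers.
\end{definition}

The case $w=1$ includes evaluating functions, regression with any loss and labels, computing bonuses, and sampling from a posterior on $\F_h$. The case $w=2$ includes min-max oracles that test Bellman consistency. With $w=H$ one can run ONEMG on a finite class using polynomially many bits.

\subsection{Theoretical results}

\begin{theorem}[Informal version of Theorem~\ref{thm:local}]\label{thm:local-inf}
There are two-action MDPs with complete classes $\F$ for which $\log|\F|$ and the eluder dimension are polynomial in $H$, and on which the following holds. Any learner with $w$-local access and expected regret at most $K/8$ uses $2^{\Omega(\min\{\sqrt H,\,H/w\})}$ episodes or oracle bits.
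\end{theorem}

The bound is superpolynomial whenever $w=o(H/\log H)$. It also applies to learning a near-optimal policy. Indeed, a learner that finds a policy with expected suboptimality $1/16$ in $K_0$ episodes can replay it and have regret at most $K/8$ at $K=16K_0$. The proof is in Appendix~\ref{app:local}.

\section{Decoupled setting}

\subsection{Linear function approximation}

The classes in Theorem~\ref{thm:local-inf} are unstructured, so one may hope that natural classes behave better. Consider features $\phi_h(x,a,b)\in\mathbb R^d$, and let $\F_h$ be the set of linear functions of $\phi_h$ with values in $[0,1]$.

\begin{definition}[Simple instance]\label{def:simple}
An instance of the decoupled problem is \emph{simple} if the following hold.
\begin{enumerate}
\item The game is turn-based, each player has two actions, transitions are deterministic, and only $r_H$ is nonzero.
\item Each $\T_h$ maps linear functions to linear functions, and Assumption~\ref{asp:comp} holds.
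\item The features lie in $[-2,2]^d$. A linear function bounded by $1$ in absolute value has coefficients bounded by $2$.
\item P2 follows a fixed deterministic Markov policy.
\item The learner is given polynomial-size circuits for the transitions, the features and the policy of P2. Only $r_H$ is unknown.
\end{enumerate}
\end{definition}

If P2 has a single action, such instances can be learned in polynomial time \cite{WVR13,GM24}.

\subsection{Theoretical results}

\begin{theorem}[Informal version of Theorem~\ref{thm:np}]\label{thm:np-inf}
Unless $\mathsf{NP}=\mathsf{RP}$, no polynomial-time learner has expected regret at most $K/80$ on simple instances with $K=\poly(d,H)$. Under randomized ETH, there is no learner with running time $2^{o(d+H)}\poly(K)$ and expected regret $2^{o(d+H)}K^{1-c}$, for any $c>0$.
\end{theorem}

The proof is in Appendix~\ref{app:np}. In the hard instances, regression over $\F_h$ is a tractable convex program. They also satisfy the $\Pi$-realizability and $\Pi$-completeness assumptions of \cite{HLWY22} (Remark~\ref{rem:pi}). So neither a regression oracle nor those assumptions remove the hardness.

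\section{Coordinated setting}

\subsection{Fitted Nash Iteration with Exploiters (FNIE)}

Fixing a Markov policy of one player turns the game into an MDP for the other. An \emph{$\eta$-exploiter} is any procedure that returns an $\eta$-optimal policy for this MDP. It may be an arbitrary single-agent algorithm with its own function class. We count calls to it, and not the episodes it uses internally. If it can fail, its failure probabilities add to ours.

Write $z_h^t=(x_h^t,a_h^t,b_h^t)$ for the triple seen at step $h$ of episode $t$. For $g\in\F_h$ and $f\in\F_{h+1}$, define the loss and the excess loss after $k$ episodes by
\[
\mathcal E_h^k(g,f)=\sum_{t\le k}\big(g(z_h^t)-r_h^t-V_f(x_{h+1}^t)\big)^2,\qquad
X_h^k(g,f)=\mathcal E_h^k(g,f)-\min_{g'\in\F_h}\mathcal E_h^k(g',f).
\]
We assume that the minimum is attained. Algorithm~\ref{alg:fnie} fits a value function by regression and trains an exploiter against each of its two policies. It plays against these exploiters until the data contradict the fit. Besides the exploiters, it needs only regression at one step and linear programs for matrix games.

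\begin{algorithm}[h]
\caption{Fitted Nash Iteration with Exploiters (FNIE)}\label{alg:fnie}
\begin{algorithmic}[1]
\State \textbf{Input:} class $\F$, threshold $\beta$, $\eta$-exploiters for both players
\For{$k=1,\dots,K$}
\If{$k=1$, or $X_h^{k-1}(f_h,f_{h+1})>\beta$ for some $h$} \Comment{refit}
\State For $h=H,\dots,1$, set $f_h\gets\arg\min_{g\in\F_h}\mathcal E_h^{k-1}(g,f_{h+1})$, where $f_{H+1}=0$
\State Call the exploiters to get $\tilde\nu$ against $\pi_f$ and $\tilde\pi$ against $\nu_f$
\EndIf
\State Set $f^k\gets f$
\State Play one episode with $(\pi_f,\tilde\nu)$ or $(\tilde\pi,\nu_f)$, chosen by a fair coin
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Theoretical results}

\begin{theorem}[Informal version of Theorem~\ref{thm:red}]\label{thm:red-inf}
Let $\F$ be complete, with Minimax Eluder dimension $d$ and covering number $\mathcal N$. Algorithm~\ref{alg:fnie} yields a pair with duality gap at most $\epsilon$ after $\tilde O(H^2d\log\mathcal N/\epsilon^2)$ episodes and $\tilde O(dH)$ calls to $(\epsilon/8)$-exploiters.
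\end{theorem}

Any statistical or computational guarantee for the best-response MDPs thus transfers to the game, at a cost of $\tilde O(dH)$ repetitions. The exploiters cannot be dropped, even with unlimited computation.

\begin{theorem}[Informal version of Theorem~\ref{thm:calls}]\label{thm:calls-inf}
There is a known complete class of eluder dimension at most $d$ for which reaching duality gap below $1/4$ requires $\tilde\Omega(dH)$ exploiter calls or $2^{\Omega(H)}$ episodes.
\end{theorem}

Both proofs are in Appendix~\ref{app:coord}.

\section{Discussion}

Completeness and low eluder dimension do not give efficient algorithms, and the two settings fail in different ways. These assumptions suffice statistically in the decoupled setting, but there an opponent makes even linear classes NP-hard. They do not suffice statistically in the coordinated setting, but once best responses can be learned, regression does the rest.

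Theorem~\ref{thm:local-inf} has two limitations. Its function classes are random and have no efficient regression algorithm, and we do not show that they satisfy the stronger $\Pi$-completeness assumption of \cite{HLWY22}. Whether either property can be added remains open. So does the question of whether the exponent $H/w$ is tight.

\appendix

\section{Proof of results for general function classes}\label{app:local}

\subsection{Formal statement of Theorem~\ref{thm:local-inf}}

\begin{theorem}\label{thm:local}
There is an absolute constant $c>0$ such that the following holds for all $n\ge4$ and $w\ge1$. There is a family of two-action MDPs with horizon $H=n(n+w+1)$ and a common state space. Each comes with a class $\F$ that satisfies Assumption~\ref{asp:comp} and
\[
|\F_h|\le2^n+1,\qquad \dim(\F_h-\F_h,\epsilon)\le2^{15}n^6\qquad\text{for all }h\in[H],\ \epsilon>0.
\]
If a learner with $w$-local access receives at most $M$ bits and has $\E\,\Reg(K)\le K/8$ on every member of the family, then $M+nK\ge c\,2^n$.
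\end{theorem}

Other horizons are obtained by adding idle steps, which gives $n=\Theta(\min\{\sqrt H,H/w\})$.

\subsection{Proof of Theorem~\ref{thm:local}}

The proof has five steps. We build the MDP, define the class and check completeness, show that most points carry an independent random bit, bound the eluder dimension, and reduce from set disjointness.

\paragraph{Step 1: The MDP.}
A \emph{key} is an element of $\{0,1\}^n$. An instance is given by two sets of keys $A,B$ with $A\cap B=\{\theta^*\}$, and by bits $\chi_\theta(y)\in\{0,1\}$, one for each key $\theta$ and each nonempty string $y$ of length at most $n^2$. Put $A_\ell=A$ for odd $\ell$ and $A_\ell=B$ for even $\ell$. Define
\[
\delta=\frac1{2n},\qquad \sigma_\ell=\frac12(1-\delta)^{\ell-1},\qquad
R_\theta(z)=1-\frac{\delta}{n^2}\sum_{j=1}^{n^2}\chi_\theta(z_{\le j})\quad\text{for }z\in\{0,1\}^{n^2}.
\]
Then $\sigma_\ell\in[1/4,1/2]$ for $\ell\le n+1$, and $R_\theta\in[1-\delta,1]$.

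A state is either the string typed so far or an absorbing state $\bot$ with zero reward. The episode starts at the empty string and has $n$ stages. Stage $\ell$ consists of three parts.
\begin{itemize}
\item \emph{One exit step.} Action $1$ collects reward $\sigma_{\ell+1}$ and moves to $\bot$. Action $0$ continues.
\item \emph{$n$ typing steps.} The actions are appended to the string and form a key $u_\ell$. After the last of them, the episode survives with probability $p_\ell(u_{\ell-1},u_\ell)$ and moves to $\bot$ otherwise. Here
\[
p_\ell(u',u)=\begin{cases}0&\text{if }u\notin A_\ell,\\ 1&\text{if }u\in A_\ell\text{, and }\ell=1\text{ or }u=u',\\ \sigma_\ell&\text{otherwise.}\end{cases}
\]
\item \emph{$w$ idle steps,} in which the state does not change.
\end{itemize}
For a key $\theta$ and a string $z=u_1\cdots u_\ell$, let $z\theta^{n-\ell}$ be $z$ followed by $n-\ell$ copies of $\theta$. With $\circ$ as one extra label, define
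\[
c_\ell^\theta(z)=R_\theta(z\theta^{n-\ell})\cdot\begin{cases}1&\text{if }u_\ell=\theta,\\ \sigma_{\ell+1}&\text{otherwise,}\end{cases}
\qquad\qquad c_\ell^\circ(z)=\sigma_{\ell+2}.
\]
All these functions are set to $0$ at $\bot$. The reward at step $H$ is $c_n^{\theta^*}(z)$. There are no other rewards. Typing $\theta^*$ in every stage shows that $V^*\ge1-\delta\ge7/8$.

\paragraph{Step 2: The class and its completeness.}
The functions in $\F_h$ are written $f_h^\theta$, where the label $\theta$ is a key or $\circ$. At the idle steps of stage $\ell$, let $f_h^\theta=c_\ell^\theta$ for both actions. At the typing and exit steps of stage $\ell$, define $f_h^\theta=\T_hf_{h+1}^\theta$ backward in $h$.

Thus, given $\chi$, the classes and transitions at the exit and typing steps of stage $\ell$ depend only on $A_\ell$. At idle steps they depend on neither set.

\begin{lemma}
$\F$ satisfies Assumption~\ref{asp:comp}.
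\end{lemma}
\begin{proof}
At exit and typing steps this holds by definition. At an idle step followed by another idle step, $\T_hc_\ell^\theta=c_\ell^\theta$. At step $H$ we have $\T_H0=c_n^{\theta^*}$.

It remains to treat the last idle step of stage $\ell-1$, for $2\le\ell\le n$. Let $h+1$ be the exit step of stage $\ell$. At $z=u_1\cdots u_{\ell-1}$,
\[
\T_hf_{h+1}^\theta(z,\cdot)=\max\Big\{\sigma_{\ell+1},\ \max_{u}\,p_\ell(u_{\ell-1},u)\,c_\ell^\theta(zu)\Big\}.
\]
Every term with $u\ne\theta$ is at most $\sigma_{\ell+1}$. If $\theta=\circ$, this covers all terms. If $\theta$ is a key outside $A_\ell$, the term $u=\theta$ is zero. In both cases the backup equals $\sigma_{\ell+1}=c_{\ell-1}^\circ(z)$.

If $\theta\in A_\ell$, the term $u=\theta$ equals $c_{\ell-1}^\theta(z)$. This is at least $\sigma_\ell(1-\delta)=\sigma_{\ell+1}$, so the backup equals $c_{\ell-1}^\theta(z)$.
\end{proof}

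\paragraph{Step 3: Each informative point has its own random bit.}
Fix $A$ and $B$, and let the bits $\chi$ be independent and uniform. Fix a step $h$ in stage $\ell$. The exit step of stage $1$ has only four state-action pairs, so we exclude it.

All functions in $\F_h$ agree at $\bot$ and at exit actions. They also agree at a typing action after which the current key cannot be completed to an element of $A_\ell$. Call every other state-action pair \emph{informative}. The value at an informative pair depends only on the string $y$ typed so far, including the current action at a typing step. We write it as $f^\theta(y)$.

The function $f^\circ$ does not depend on $\chi$. For a key $\theta$, unrolling the definition gives
\[
f^\theta(y)=\max_{z}\kappa(z)R_\theta(z),
\]
where $z$ ranges over the extensions of $y$ of length $n^2$. The coefficients $\kappa(z)$ depend on $y$ and $\theta$ but not on $\chi$. Each is a product of at most two numbers from $\{0\}\cup[1/4,1]$, and at least one is nonzero. This has two consequences.
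\begin{enumerate}
\item[(i)] Changing $\chi_\theta(y)$ from $0$ to $1$ lowers $f^\theta(y)$ by at least $\gamma:=\delta/(16n^2)=1/(32n^3)$.
\item[(ii)] $f^\theta(y)$ does not depend on $\chi_\theta(y')$ for any other string $y'$ of the same length, nor on the bits of other keys.
\end{enumerate}

Let $N=16/\gamma^2=2^{14}n^6$, and let $Y$ be a set of $N$ informative strings at step $h$. Call a pair of distinct labels \emph{close on $Y$} if $\sum_{y\in Y}(f^\theta(y)-f^{\theta'}(y))^2\le1$.

Let $\theta$ be a key, and condition on all bits except $(\chi_\theta(y))_{y\in Y}$. By (i) and (ii), the events $|f^\theta(y)-f^{\theta'}(y)|\ge\gamma/2$ for $y\in Y$ are independent, and each has probability at least $1/2$. For a close pair, at most $4/\gamma^2=N/4$ of them occur. By Hoeffding's inequality,
\begin{equation}\label{eq:close}
\Pr\big[\{\theta,\theta'\}\text{ is close on }Y\ \big|\ \text{all other bits}\big]\le e^{-N/8}.
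\end{equation}

\paragraph{Step 4: The eluder dimension.}

\begin{lemma}\label{lem:hash}
For fixed $A$ and $B$, with probability at least $1/2$ over $\chi$, we have $\dim(\F_h-\F_h,\epsilon)\le2^{15}n^6$ for all $h$ and $\epsilon>0$.
\end{lemma}
\begin{proof}
Let $q=16n^2$. Call a list of $q$ pairs $(\theta_i,\theta_i')$ of distinct labels \emph{fresh} if each $\theta_i$ is a key that appears in no earlier pair.

Fix $h$, $Y$ and a fresh list. Condition on all bits except $\chi_{\theta_i}(y)$ for $y\in Y$ and $i\le q$, and reveal these in the order $i=1,\dots,q$. Whether pair $i$ is close is determined after round $i$. By \eqref{eq:close}, all $q$ pairs are close with probability at most $e^{-Nq/8}=e^{-2n^2N}$.

The idle steps of a stage share one class, so there are at most $2n^2$ classes to consider. There are at most $2^{n^2N}$ sets $Y$ and at most $2^{4nq}=2^{64n^3}$ lists. Since
\[
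2n^2\cdot2^{\,n^2N+64n^3}\cdot e^{-2n^2N}<1/2,
\]
with probability at least $1/2$ no fresh list is entirely close on any $Y$. Assume this event.

Suppose that \eqref{eq:eluder} holds for $N+2q^2$ points and functions in $\F_h-\F_h$. Then all the points are informative, and their strings are distinct. Also $\epsilon'<1$. Let $Y$ consist of the first $N$ strings. Each of the last $2q^2$ functions is the difference of a pair that is close on $Y$. These pairs are distinct, because a pair that differs by more than $\epsilon'$ at one point cannot be used at a later point.

We extract a fresh list greedily. After fewer than $q$ pairs have been chosen, their labels together with $\circ$ number at most $2q-1$. Fewer than $2q^2$ pairs lie inside this set of labels, so some close pair contains a new key. We obtain a fresh list that is entirely close on $Y$, which is a contradiction. The dimension is therefore less than $N+2q^2\le2^{15}n^6$.
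\end{proof}

The family in Theorem~\ref{thm:local} consists of all $(A,B,\chi)$ for which the bound of Lemma~\ref{lem:hash} holds.

\paragraph{Step 5: Reduction from set disjointness.}
We may assume that $K\le2^{n-3}$, since otherwise the conclusion holds. Run the learner on a member of the family. Let $G$ be the event that some episode types $\theta^*$ as a key or survives stage $n$.

Outside $G$, every episode earns at most $1/2$. The regret bound makes the expected total reward at least $3K/4$. Hence $\Pr[G]\ge1/2$.

If an episode survives a stage $\ell\ge2$ with $u_\ell=u_{\ell-1}$, then this key lies in $A\cap B$. So until $\theta^*$ is typed, each of the stages $2,\dots,n$ is survived with conditional probability at most $1/2$. The probability that some episode survives stage $n$ before $\theta^*$ is typed is thus at most $K2^{-(n-1)}\le1/4$. It follows that, with probability at least $1/4$, the learner types $\theta^*$ before it ever receives the reward $c_n^{\theta^*}$.

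Now let Alice hold $A$ and Bob hold $B$, with the promise $|A\cap B|\le1$. They draw $\chi$ and all other coins from public randomness, and both simulate the learner as follows.
\begin{itemize}
\item A window of $w$ steps meets the exit and typing steps of at most one stage. By Step 2, one of the two parties can compute the oracle's answer, and sends it to the other.
\item When a key is typed, they exchange two bits saying whether it lies in $A$ and in $B$. These bits determine the survival probability. If the key lies in both sets, they declare an intersection.
\item They stop if an episode survives stage $n$, if the answers exceed $M$ bits, or after $K$ episodes.
\end{itemize}
The protocol uses $O(M+nK)$ bits and never declares a false intersection. If $|A\cap B|=1$, then by Lemma~\ref{lem:hash} it finds the intersection with probability at least $\frac12\cdot\frac14$. Nine independent repetitions raise this above $2/3$. Lemma~\ref{lem:disj} now gives $M+nK=\Omega(2^n)$. \qed

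\section{Proof of results in the decoupled setting}\label{app:np}

\subsection{Formal statement of Theorem~\ref{thm:np-inf}}

\begin{theorem}\label{thm:np}
Consider randomized learners on simple instances (Definition~\ref{def:simple}).
\begin{enumerate}
\item[(a)] Suppose that for some polynomial $K=K(d,H)$, a polynomial-time learner has $\E\,\Reg(K)\le K/80$ on all of them. Then $\mathsf{NP}=\mathsf{RP}$.
\item[(b)] Suppose that for some $c>0$, a learner runs in time $2^{o(d+H)}\poly(K)$ and has $\E\,\Reg(K)\le2^{o(d+H)}K^{1-c}$ on all of them, for all $K$. Then randomized ETH is false.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:np}}

The proof has four steps. We encode a formula as a game, check completeness, define the opponent, and turn a learner into a satisfiability algorithm.

\paragraph{Step 1: The game.}
Take a 3-CNF formula with $m$ clauses and $n\le3m$ variables, and an integer budget $0\le\kappa<m$. A state is a pair $(\tau,q)$. The vector $\tau\in\mathbb Z^{3m}$ has a coordinate $(j,i)$ for the $i$-th literal of clause $j$. The counter $q=(\ell,o)\in\{0,\dots,\kappa\}\times\{0,1\}$ records how many clauses P2 has opened and whether the current clause is open. The game starts at $\tau=0$, $q=(0,0)$, and has $H=n+3m+1$ steps.
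\begin{itemize}
\item At step $h\le n$, P1 assigns a truth value to variable $h$. The coordinate of each literal made true by this choice increases by $1$.
\item The next $3m$ steps visit the coordinates $(j,i)$ in order, and P2 moves. If $b=1$, $o=0$ and $\ell<\kappa$, she opens the clause, and $q$ becomes $(\ell+1,1)$. If $b=1$ and the clause is now open, $\tau_{j,i}$ decreases by $1$. After $i=3$, the flag $o$ is reset to $0$.
\item The reward at step $H$ is $\frac12+\frac1{4m}\langle\theta,\tau\rangle$. The unknown vector $\theta\in\{0,1\}^{3m}$ has at most one nonzero entry in each clause.
\end{itemize}
To make the features well conditioned, we include some unreachable states. The state space at each step contains all $q$ and all $\tau$ in an integer box. A coordinate ranges over $\{0,1\}$ until its variable is assigned, then over $\{0,1,2\}$, and over $\{-1,0,1,2\}$ once P2 has visited it. The transitions respect these ranges, and the reward lies in $[0,1]$.

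\paragraph{Step 2: Completeness.}
Let $\phi_h(\tau,q,a,b)=(\tau,e_{(q,a,b)})$, where $e_{(q,a,b)}$ is a standard basis vector. Then $d=3m+8(\kappa+1)\le11m$. The linear functions are those of the form
\[
f(\tau,q,a,b)=\langle\alpha,\tau\rangle+u(q,a,b).
\]
Evaluating $f$ at $\tau=0$ and at the basis vectors shows that $|f|\le1$ implies $|u|\le1$ and $\|\alpha\|_\infty\le2$.

Each transition has the form $(\tau,q)\mapsto(\tau+v,q')$, where $v$ and $q'$ depend only on $(h,q,a,b)$. Hence, for $h<H$,
\begin{equation}\label{eq:linback}
\T_hf(\tau,q,a,b)=\langle\alpha,\tau\rangle+\big[\langle\alpha,v\rangle+\val\,u(q',\cdot,\cdot)\big].
\end{equation}
This function is linear, and it takes values in $[0,1]$ if $f$ does. The reward $r_H$ is also linear with values in $[0,1]$. So Assumption~\ref{asp:comp} holds.

\paragraph{Step 3: The opponent and the value of the game.}
At coordinate $(j,i)$, let P2 play $b=1$ exactly when $\tau_{j,i}=1$. She then tries to open exactly the clauses that P1 has satisfied. If there are at most $\kappa$ of them, she returns $\tau$ to $0$, and the reward is $1/2$ for every $\theta$. With this opponent the instance is simple.

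Suppose that the formula is satisfiable. Fix a satisfying assignment, and let $\theta^*$ mark one true literal in each clause. By playing this assignment, P1 reaches $\langle\theta^*,\tau\rangle=m$. Any policy of P2 lowers this by at most $1$ for each opened clause. So in the game with parameter $\theta^*$,
\[
V^*\ge\frac12+\Delta,\qquad\Delta:=\frac{m-\kappa}{4m}.
\]

\paragraph{Step 4: From a learner to a satisfiability algorithm.}
Let $G$ be the event that, in some episode, the assignment of P1 satisfies more than $\kappa$ clauses. Until such an assignment is completed, nothing that the learner sees depends on $\theta$. So $\Pr[G]$ is the same under $\theta^*$ as under $\theta=0$. The game with $\theta=0$ can be simulated from the formula alone.

Under $\theta^*$, the total reward is $K/2$ outside $G$ and at most $K$ on $G$. Therefore
\[
\E\,\Reg(K)\ge K\big(\Delta-\tfrac12\Pr[G]\big).
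\]
If $\E\,\Reg(K)\le\Delta K/2$, then $\Pr[G]\ge\Delta$. In that case, for a satisfiable formula, $\lceil2/\Delta\rceil$ simulations with $\theta=0$ find an assignment satisfying more than $\kappa$ clauses with probability at least $2/3$.

For (a), take $\kappa=\lfloor0.9m\rfloor$, so that $\Delta\ge1/40$. The simulation solves the NP-hard problem of Lemma~\ref{lem:hastad} in polynomial time with one-sided error.

For (b), take $\kappa=m-1$, so that $\Delta=1/(4m)$. Fix $\zeta>0$ and let $K=\lceil2^{\zeta m}\rceil$. Since $d+H=\Theta(m)$, the regret is at most $\Delta K/2$ for large $m$. The simulation then decides satisfiability in time $2^{O(\zeta m)}$. As $\zeta$ is arbitrary, Lemma~\ref{lem:eth} shows that randomized ETH is false. \qed

\begin{remark}\label{rem:pi}
Equation~\eqref{eq:linback} stays linear if $\val$ is replaced by any rule that depends only on $q'$ and $u(q',\cdot,\cdot)$. Let $\Pi$ be the class of policies that see the state only through $q$. It contains an equilibrium of every $f\in\F$. It follows that $\F$ is closed under the best-response backup of every $\pi\in\Pi$, and contains the corresponding $Q$-functions. These are the $\Pi$-completeness and $\Pi$-realizability assumptions of \cite{HLWY22}. Since $\tau$ ranges over a box, the coefficient set of $\F_h$ is a polytope with a polynomial-time separation oracle.
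\end{remark}

\section{Proof of results in the coordinated setting}\label{app:coord}

\subsection{Formal statement of Theorem~\ref{thm:red-inf}}

Let $K\ge3$ and $p\in(0,1)$. Suppose that each $\F_h$ has a $(1/K)$-cover in the supremum norm consisting of at most $\mathcal N$ of its elements. Put
\[
\iota=\log(4H\mathcal N^2/p)+10,\qquad d=\max\{1,d_{\rm ME}(K^{-1/2})\}.
\]

\begin{theorem}\label{thm:red}
Under Assumption~\ref{asp:comp}, run Algorithm~\ref{alg:fnie} with $\beta=8\iota$. With probability at least $1-p$, it refits at most $1+10dH\log K$ times, and
\[
\sum_{k=1}^K\gap(\pi_{f^k},\nu_{f^k})\le2\eta K+11H\sqrt{Kd\,\iota\log K}.
\]
\end{theorem}

To output a single pair, note that $V^{\tilde\pi,\nu_f}-V^{\pi_f,\tilde\nu}$ lies between $\gap(\pi_f,\nu_f)-2\eta$ and $\gap(\pi_f,\nu_f)$. Estimate it to accuracy $\epsilon/8$ for each fitted $f$, using $\tilde O(dH/\epsilon^2)$ further episodes in total, and return the minimizer. Its gap is at most $4\eta+\epsilon/4+11H\sqrt{d\iota\log(K)/K}$. This gives Theorem~\ref{thm:red-inf}.

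\subsection{Proof of Theorem~\ref{thm:red}}

The proof has four steps. We relate the excess loss to the Bellman error, bound the errors met during play, count the refits, and bound the duality gap. Write $e_h^k=f_h^k-\T_hf_{h+1}^k$, so that $|e_h^k|\le1$.

\paragraph{Step 1: The excess loss measures the Bellman error.}
Let $S_h^k(g,f)=\sum_{t\le k}(g-\T_hf)(z_h^t)^2$.

\begin{lemma}\label{lem:conc}
With probability at least $1-p/2$, for all $k\le K$, $h\in[H]$, $g\in\F_h$ and $f\in\F_{h+1}$,
\[
\tfrac12S_h^k(g,f)-\iota\ \le\ X_h^k(g,f)\ \le\ \tfrac32S_h^k(g,f)+2\iota.
\]
\end{lemma}
\begin{proof}
Put $\Delta_t=(g-\T_hf)(z_h^t)$ and $\xi_t=r_h^t+V_f(x_{h+1}^t)-\T_hf(z_h^t)$. Then
\[
D(g):=\mathcal E_h^k(g,f)-\mathcal E_h^k(\T_hf,f)=\sum_{t\le k}\Delta_t^2-2\sum_{t\le k}\Delta_t\xi_t .
\]
Given the past and $z_h^t$, the variable $\xi_t$ has mean zero and lies in an interval of length $1$. By Hoeffding's lemma, $\exp\big(\pm2\sum_{t\le k}\Delta_t\xi_t-\frac12\sum_{t\le k}\Delta_t^2\big)$ is a supermartingale in $k$. Apply Ville's inequality and a union bound over the two signs, the steps and the covers. With probability at least $1-p/2$, we get
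\[
2\Big|\sum_{t\le k}\Delta_t\xi_t\Big|\le\tfrac12\sum_{t\le k}\Delta_t^2+\log(4H\mathcal N^2/p)
\]
for all $k$ and all $g,f$ in the covers. Moving to an arbitrary pair changes each of $\Delta_t$ and $\xi_t$ by at most $2/K$. Both are bounded by $1$ in absolute value, so this costs an additive $10$. Hence $\frac12S-\iota\le D(g)\le\frac32S+\iota$ for all $g$ and $f$, where $S=S_h^k(g,f)$.

Finally, $X_h^k(g,f)=D(g)-\min_{g'}D(g')$. The minimum lies in $[-\iota,0]$, because $\T_hf\in\F_h$.
\end{proof}

\paragraph{Step 2: The errors met during play.}
Assume the event of Lemma~\ref{lem:conc}. The function used in episode $k$ has either passed the test or just been refitted. In both cases $X_h^{k-1}(f_h^k,f_{h+1}^k)\le8\iota$, so $\sum_{t<k}e_h^k(z_h^t)^2\le18\iota$. Lemma~\ref{lem:count} gives, for every $h$,
\begin{equation}\label{eq:sq}
\sum_{k=1}^Ke_h^k(z_h^k)^2\le1+d+18\iota d\log K\le20\iota d\log K.
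\end{equation}

\paragraph{Step 3: The number of refits.}
When a function is fitted, its excess loss is zero, so $S_h\le2\iota$ for every $h$. When it is discarded, $X_h>8\iota$ for some $h$, so $S_h>4\iota$ for that $h$. The episodes in which it was used therefore contribute more than $2\iota$ to $\sum_h\sum_ke_h^k(z_h^k)^2$. By \eqref{eq:sq}, at most $10dH\log K$ functions are discarded.

\paragraph{Step 4: The duality gap.}
Let $f=f^k$. When P1 plays $\pi_f$, the conditional expectation of $f_h(z_h)$ given the history up to $x_h$ is at least $V_{f_h}(x_h)$, whatever P2 does. Also $f_h(z_h)=e_h^k(z_h)+\E[r_h+V_{f_{h+1}}(x_{h+1})\mid z_h]$. Telescoping over $h$, and arguing symmetrically for $\nu_f$, gives
\[
V_{f_1}(x_1)-V^{\pi_f,\tilde\nu}\le\E^{\pi_f,\tilde\nu}\sum_he_h^k(z_h),\qquad
V^{\tilde\pi,\nu_f}-V_{f_1}(x_1)\le-\E^{\tilde\pi,\nu_f}\sum_he_h^k(z_h).
\]
Put $Y_k=\sum_h|e_h^k(z_h^k)|\in[0,H]$. Add the two inequalities, and recall that episode $k$ uses each of the two pairs with probability $1/2$. This yields
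\[
\gap(\pi_{f^k},\nu_{f^k})\le2\eta+2\,\E[Y_k\mid\text{the history before the coin of episode }k].
\]
By the Azuma--Hoeffding inequality, with probability at least $1-p/2$ these conditional expectations sum to at most $\sum_kY_k+H\sqrt{K\log(2/p)/2}$. By \eqref{eq:sq} and the Cauchy--Schwarz inequality, $\sum_kY_k\le H\sqrt{20K\iota d\log K}$. Since $2\sqrt{20}+\sqrt2<11$, the theorem follows. \qed

\subsection{Formal statement of Theorem~\ref{thm:calls-inf}}

\begin{theorem}\label{thm:calls}
Let $H$ be a multiple of $4$, let $J=dH/2\le2^{H/16}$, and let $\eta\ge2^{-H/16}$. There is a class $\F$ of eluder dimension at most $d$, and a family of games with $\eta$-exploiters, all satisfying Assumption~\ref{asp:comp}, with the following property. Suppose that a learner knows $\F$ and uses $K$ episodes and $M$ exploiter calls, with $K+M\le2^{H/16}/4$. Suppose that on every game of the family it outputs Markov policies with gap below $1/4$ with probability at least $1/2$. Then
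\[
M\ge\frac{J-2}{\log_2(2J)}.
\]
\end{theorem}

In particular, with $d=1$ and no exploiter, exponentially many episodes are needed.

\subsection{Proof of Theorem~\ref{thm:calls}}

The proof has three steps. We hide symmetric subgames that have no effect on minimax backups, define the exploiters, and count what the learner can find out.

\paragraph{Step 1: The games.}
Both players have actions $\{0,1\}$. Each step $h>H/2$ has $d$ special states. Number all special states $y_1,\dots,y_J$. Each $y_j$ has a secret sign $s_j\in\{\pm1\}$. If $y_j$ is at step $h$, it also has a secret address $t_j\in\{0,1\}^{h-1}$. The first $H/4$ bits of $t_j$ encode $j$. The remaining bits, of which there are at least $H/4$, and all the signs are independent and uniform.

An ordinary state is the string of past actions of P2. When this string would become $t_j$, the game moves to $y_j$ instead. There the reward is $s_j(a-b)/2$, and the game moves to an absorbing state. Every episode receives an additional $1/2$ at step $H$. Let
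\[
\F_h=\Big\{\tfrac12+\sum_{j:\ y_j\text{ is at step }h}\lambda_j\,\mathbf 1[x=y_j]\,\frac{a-b}2\ :\ \lambda_j\in[-1,1]\Big\}.
\]
A skew-symmetric matrix game has value zero, so $V_f\equiv1/2$ for every $f\in\F_h$. Hence $\F$ is complete and $V^*=1/2$. A sequence satisfying \eqref{eq:eluder} uses only special states, each at most once. So the eluder dimension is at most $d$.

The correct action at $y_j$, for either player, is $1$ if $s_j=1$ and $0$ otherwise. If $\pi$ errs there with probability $\epsilon_j$, then $\min_\nu V^{\pi,\nu}=\frac12-\frac12\max_j\epsilon_j$. So a pair with gap below $1/4$ has $\epsilon_j<1/2$ for all $j$, and it determines all the signs.

\paragraph{Step 2: The exploiters.}
Against $\pi$, the exploiter picks the smallest $j$ maximizing $\epsilon_j$. It returns the policy that types $t_j$ and then acts correctly, which is an exact best response. We then call $j$ \emph{revealed}.

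Against $\nu$, the exploiter checks whether $\nu$ types each unrevealed address with probability at most $\eta/J$. If so, it returns the policy that acts correctly at revealed special states and plays $0$ elsewhere. This policy is $\eta$-optimal. Otherwise it returns an exact best response.

\paragraph{Step 3: Counting.}
Consider an ideal run, in which unrevealed addresses have no effect on the transitions and the check in Step 2 always passes. Nothing in this run depends on $t_j$ before $j$ is revealed. So a given episode types a given unrevealed $t_j$ with probability at most $2^{-H/4}$. By Markov's inequality, a given submitted $\nu$ types it with probability above $\eta/J$ only on an event of probability at most $J2^{-H/4}/\eta$. The real and ideal runs agree unless one of these events occurs. They therefore differ with probability at most
\[
KJ2^{-H/4}+MJ^22^{-H/4}/\eta\le(K+M)2^{-H/16}\le1/4.
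\]
Fix the addresses and all coins. The output of the ideal run is then determined by at most $M$ answers of the form $(j,s_j)$. It takes at most $(2J)^M$ values, and each is successful for at most one of the $2^J$ sign vectors. Hence $\frac12\le\frac14+(2J)^M2^{-J}$, which is the claim. \qed

\section{Technical claims}

We use three published results and one standard counting argument.

\begin{lemma}[\cite{KS92,Raz92}]\label{lem:disj}
Alice and Bob hold subsets of a universe of size $U$ that share at most one element. Any public-coin protocol that decides whether the sets intersect, with error at most $1/3$, uses $\Omega(U)$ bits.
\end{lemma}

\begin{lemma}[\cite{Has01}]\label{lem:hastad}
It is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment satisfies at most a $0.9$ fraction of the clauses.
\end{lemma}

Randomized ETH states that, for some $\zeta>0$, no bounded-error randomized algorithm decides 3-SAT on $n$ variables in time $O(2^{\zeta n})$.

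\begin{lemma}[Consequence of sparsification \cite{IPZ01}]\label{lem:eth}
Under randomized ETH, there is $\zeta'>0$ such that no bounded-error randomized algorithm decides 3-SAT on $m$ clauses in time $O(2^{\zeta'm})$.
\end{lemma}

\begin{lemma}[Eluder counting, after \cite{RVR13,JLM21}]\label{lem:count}
Let the functions in $\mathcal G$ be bounded by $1$ in absolute value, and let $d\ge\dim(\mathcal G,K^{-1/2})$. If $g_1,\dots,g_K\in\mathcal G$ satisfy $\sum_{t<k}g_k(z_t)^2\le B$ for all $k$, then
\[
\sum_{k=1}^Kg_k(z_k)^2\le1+d+Bd\log K.
\]
\end{lemma}
\begin{proof}
Fix $\alpha\ge K^{-1/2}$. Go through the indices $k$ with $|g_k(z_k)|>\alpha$ in order. Put each into the first bucket whose current members $t$ satisfy $\sum_tg_k(z_t)^2\le\alpha^2$. Every bucket satisfies \eqref{eq:eluder}, so it has at most $d$ members. Each bucket skipped by $k$ contributes more than $\alpha^2$ to a sum that is at most $B$. So at most $B/\alpha^2+1$ buckets are used, and there are at most $d(B/\alpha^2+1)$ such indices. Therefore
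\[
\sum_kg_k(z_k)^2=\int_0^12\alpha\,\#\{k:|g_k(z_k)|>\alpha\}\,\mathrm d\alpha
\le1+d\int_{K^{-1/2}}^1\Big(\frac{2B}\alpha+2\alpha\Big)\mathrm d\alpha,
\]
and the right side is at most $1+d+Bd\log K$.
\end{proof}

\end{document}
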